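\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\ve}{\varepsilon}
\title{The isolated singularities of the fractional\\ Emden--Fowler equation, without sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all isolated singularities of
$$\Ds v+|v|^{p-1}v=0$$
for every $N\ge2$, $0<s<1$ and $p>1$, with no assumption on the sign or the growth of $v$. Sign-changing singularities exist exactly when $s>\frac12$ and $p<\frac{N+1}{N+1-2s}$. We list them, prove that the blow-up limit is always unique, and obtain all solutions of the Dirichlet problem in a punctured domain.
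\end{abstract}

\noindent{\it AMS Subject Classification:} 35R11, 35A21, 35B40, 35J61.

\noindent{\it Keywords:} Fractional Laplacian; Isolated singularity; Sign-changing solution; Dipole; Self-similar solution; Limit set.

\tableofcontents

\section{Introduction}

The isolated singularities of $-\Delta v+|v|^{p-1}v=0$ are removable when $p\ge\frac N{N-2}$, by a theorem of Brezis and V\'eron \cite{BV}. For smaller $p$, V\'eron \cite{Ve} classified those of positive solutions, and those of all solutions when $p\ge\frac{N+1}{N-1}$. Below this last exponent anisotropic singularities appear. In the plane they were analysed by Chen, Matano and V\'eron \cite{CMV}. In any dimension, H.~Chen \cite{Ch} constructed solutions with a source $j\delta_0+k\partial_N\delta_0$, the nonlinear term being a principal value, and studied their limit as $k\to\infty$ for $j=0$.

Let $N\ge2$, $0<s<1$, $p>1$ and $g(t)=|t|^{p-1}t$. We consider
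\begin{equation}\label{E}
\Ds v+g(v)=0 .
\end{equation}
A {\it solution} in an open set $O$ is a function $v\in L^1_s:=L^1(\R^N,(1+|x|)^{-N-2s}dx)$ which is continuous in $O$ and satisfies \eqref{E} in $\mathcal D'(O)$. If $\Omega$ is a bounded $C^2$ domain containing $0$, we denote by $\cS(\Omega)$ the set of solutions in $\Omega\setminus\{0\}$ which are continuous in $\R^N\setminus\{0\}$ and vanish outside $\Omega$. We denote by $\cS=\cS(\R^N)$ the set of solutions in $\R^N\setminus\{0\}$ which tend to $0$ at infinity. Put
$$\alpha=\frac{2s}{p-1},\qquad \beta_j=N-2s+j,\qquad T_\lambda v(x)=\lambda^\alpha v(\lambda x),$$
$$p_0=\frac N{N-2s},\qquad p_1=\frac{N+1}{N+1-2s},\qquad p_F=1+\frac{2s}N .$$
Then $p<p_j$ means $\alpha>\beta_j$, and $p>p_F$ means $\alpha<N$. The set $\cS$ is invariant under $T_\lambda$, under $O(N)$ and under $v\mapsto-v$. For $p_F<p<p_0$ it contains a positive solution $U=c_p|x|^{-\alpha}$.

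Solutions with a source $k\delta_0$, and their limits as $k\to\infty$, were studied in \cite{CV1,CV2,CY}. The closest work to ours is that of Chen and V\'eron \cite{CV}. Their Theorem G states that the {\it nonnegative} elements of $\cS(\Omega)$ are these solutions and, for $p_F<p<p_0$, their limit. For signed solutions they proved two results. First, if one assumes the bound $|v|\le C|x|^{-\alpha}$ for $v$ and its Caffarelli--Silvestre lifting, the blow-up limits form a connected subset of the set $\cE$ of self-similar profiles (defined in \eqref{prof} below). Second, all profiles are radial when $p\ge p^*$, where $\frac{2s}{p^*-1}$ is the positive root of $X^2-\beta_0X+1-N$. Their Problem 1 asks whether $p<p^*$ is the exact condition for the existence of an odd profile.

The purpose of this article is to remove the sign condition altogether. The relevant condition is
\begin{equation}\label{D}
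s>\tfrac12\quad\text{and}\quad p<p_1,\qquad\text{that is,}\quad \beta_1<\min\{N,\alpha\}.\tag{D}
\end{equation}
We begin with the profiles, which are functions on $\Sp^N_+=\{(x,z)\in\Sp^N:z>0\}$. For $e\in\Sp^{N-1}$, let $\sigma_e$ be the reflection in $e^\perp$ and $G_e$ the stabiliser of $e$ in $O(N)$.

\begin{main}\label{A}
1- There is a profile which is odd under $\sigma_e$ and positive for $x\cdot e>0$ if and only if $1+\frac{2s}{N+1}<p<p_1$. It is unique, and we denote it by $\omega_e$.

\noindent 2- Let $p_F<p<p_0$ and let $\omega_+$ be the profile of $U$. If \eqref{D} fails, then $\cE=\{0,\pm\omega_+\}$. If \eqref{D} holds, then $\cE=\{0,\pm\omega_+\}\cup\{\omega_e:e\in\Sp^{N-1}\}$.
\end{main}

The polynomial defining $p^*$ equals $2-2s>0$ at $X=\beta_1$, so $p_1<p^*$. Thus Problem 1 of \cite{CV} has a negative answer, and the sharp exponent is $p_1$. We set $D_e(x)=|x|^{-\alpha}\omega_e(x/|x|,0)$.

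Let $\Phi=c|x|^{-\beta_0}$ be the fundamental solution of $\Ds$, and let $v^{\ev},v^{\od}$ be the even and odd parts of $v$ under $x\mapsto-x$. A pair $(a,b)\in\R\times\R^N$ is {\it admissible} if $a=0$ when $p\ge p_0$, and $b=0$ when \eqref{D} fails. Our main result is the following.

\begin{main}\label{B}
The set $\cS$ consists exactly of the following distinct functions.

\noindent 1- For each admissible $(a,b)$, the unique $v_{a,b}\in\cS$ such that, for some $\delta>0$,
\begin{equation}\label{W}
v^{\ev}=a\Phi+O(|x|^{-\beta_0+\delta}),\qquad v^{\od}=-b\cdot\nabla\Phi+O(|x|^{-\beta_1+\delta})\qquad\text{as }x\to0 .
\end{equation}
It satisfies $\Ds v+\mathrm{p.v.}\,g(v)=a\delta_0-b\cdot\nabla\delta_0$. It is radial and of constant sign when $b=0$, and $v_{0,0}=0$.

\noindent 2- If $p_F<p<p_0$, the functions $U$ and $-U$.

\noindent 3- If $p>p_F$ and \eqref{D} holds, the functions $D_e$, $T_\lambda W_e$ and $-T_\lambda W_e$, for $e\in\Sp^{N-1}$ and $\lambda>0$. Here $W_e$ is a $G_e$-invariant solution such that $T_\lambda W_e$ increases from $D_e$ to $U$ as $\lambda$ goes from $0$ to $\infty$. Moreover $W_e-D_e=O(|x|^{-\alpha+\delta})$ near $0$ for some $\delta>0$.
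\end{main}

This list accounts for every isolated singularity.

\begin{main}\label{C}
1- Let $v$ be any solution of \eqref{E} in a punctured neighbourhood of $0$. There is exactly one function $\mathcal M[v]$ in the list of Theorem \ref{B} such that $v-\mathcal M[v]$ is bounded near $0$. In particular $|x|^\alpha v(x)$ converges as $x\to0$, uniformly in $x/|x|$, to one of $0$, $\pm c_p$, $\omega_e(\cdot,0)$.

\noindent 2- For every bounded $C^2$ domain $\Omega\ni0$, the map $\mathcal M$ is an order isomorphism from $\cS(\Omega)$ onto $\cS$. Consequently $\cS(\Omega)$ contains a sign-changing function if and only if \eqref{D} holds.
\end{main}

The possible singularities are therefore the following.
\begin{center}
\begin{tabular}{l|l|l}
 & \eqref{D} fails & \eqref{D} holds\\ \hline
$p\ge p_0$ & none & (does not occur)\\
$p_F<p<p_0$ & $v_{a,0}$, $\pm U$ & $v_{a,b}$, $\pm U$, $D_e$, $\pm T_\lambda W_e$\\
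$1<p\le p_F$ & $v_{a,0}$ & $v_{a,b}$
\end{tabular}
\end{center}
Restricting to nonnegative solutions gives back Theorem G of \cite{CV}. In contrast with the Laplacian, when $s\le\frac12$ no solution of the Dirichlet problem changes sign, however close $p$ is to $1$.

The lifting, the energy method and the dyadic integral estimate of Section 4 are taken from \cite{CV}. The principal value formulation, and the idea of letting the dipole moment tend to infinity, come from \cite{Ch}. The main new tool is Lemma \ref{key}, which says that the difference of two solutions, in a suitable symmetry class, has a constant sign. It fixes an axis for every solution, and it orders the solutions with a given blow-up limit. It applies because local integrability forces $v=o(|x|^{-N})$, while spherical harmonics of degree two produce singularities of order $\beta_2>N$. Its proof uses blow-up and separation of variables, in the spirit of \cite{Si,FF}.

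Section 2 collects the facts we need on the lifting. Theorem \ref{A} is proved in Section 3. Section 4 contains the a priori estimates and the reduction to $\R^N$. Theorems \ref{B} and \ref{C} are proved in Section 5.

\section{The lifting}

\subsection{Standard facts}

For $w\in L^1_s$ set
$$J_w(r)=\int_{\R^N}\frac{r^{2s}|w(y)|}{(r+|y|)^{N+2s}}\,dy .$$
By dominated convergence, $J_w(r)=o(r^{-N})$ as $r\to0$. If $0<\gamma<N$ and $\int_{B_r}|w|=O(r^{N-\gamma})$, then $J_w(r)=O(r^{-\gamma})$. We use the following facts; see \cite{Sil,RS} for (F1) and (F2), and \cite{CW} for (F4).

\medskip\noindent(F1) If $w\in L^1_s$ and $\Ds w=f\in L^\infty(B_1)$, then $w$ is H\"older continuous in $B_{1/2}$, with norm at most $C(\|f\|_{L^\infty(B_1)}+\|w\|_{L^1_s})$. If $f$ is H\"older continuous, then $w\in C^{2s+\vartheta}_{loc}$ for some $\vartheta>0$. Thus solutions of \eqref{E} satisfy it pointwise. They also satisfy Kato's inequality $\Ds|v|+|v|^p\le0$.

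\medskip\noindent(F2) If $0\le w\in L^1_s$ is continuous in $B_1$ and $\Ds w\le0$ in $\mathcal D'(B_1)$, then $w(0)\le C\|w\|_{L^1_s}$.

\medskip\noindent(F3) Let $w\in L^1_s\cap C(\R^N\setminus\{0\})$ be locally $C^{2s+\vartheta}$ in $\{w>0\}$, with $\Ds w\le0$ there. If $\limsup_{x\to0}w/\Phi\le0$ and $\limsup_{|x|\to\infty}w\le0$, then $w\le0$. Indeed, $w-\ve\Phi$ cannot have a positive maximum. Similarly, two solutions which are ordered in $\R^N$ and agree at a point where \eqref{E} holds are identical.

\medskip\noindent(F4) For $0<\gamma<N$ one has $\Ds|x|^{-\gamma}=\cC(\gamma)|x|^{-\gamma-2s}$ in $\R^N\setminus\{0\}$, where $\cC$ is continuous and has the sign of $\beta_0-\gamma$. For $\alpha<N$ we put $c_p=\max\{0,-\cC(\alpha)\}^{1/(p-1)}$.

\subsection{The Caffarelli--Silvestre extension}

Write $X=(x,z)\in\R^N\times[0,\infty)$, and let $P[w]$ be the convolution of $w$ with the probability kernel $c\,z^{2s}|X|^{-N-2s}$. Splitting the integral gives
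\begin{equation}\label{ext}
|P[w](X)|\le\sup_{|X|/2\le|y|\le2|X|}|w(y)|+CJ_w(|X|).
\end{equation}
In particular, a bound $O(|x|^{-\gamma})$ near $0$ with $0<\gamma<N$ passes from $w$ to $P[w]$, and so does convergence to $0$ at infinity.

Let $d\mu=\kappa_sz^{1-2s}dX$, for a suitable constant $\kappa_s>0$. Let $w\in L^1_s$ and $f$ be continuous away from $0$. By \cite{CS}, $\Ds w=f$ in $\R^N\setminus\{0\}$ if and only if $u=P[w]$ belongs to $H^1_{loc}(d\mu)$ away from $0$ and
\begin{equation}\label{weak}
\int\nabla u\cdot\nabla\varphi\,d\mu=\int_{\R^N}f\varphi\,dx
\end{equation}
for all test functions $\varphi$ compactly supported in $\{z\ge0\}\setminus\{0\}$.

When $f=-Vu(\cdot,0)$ with $V$ locally bounded, bounded solutions of \eqref{weak} satisfy Caccioppoli and H\"older estimates up to $\{z=0\}$; see \cite[Proposition 2.6]{JLX}. Nonnegative subsolutions of \eqref{weak} with $f=0$ satisfy the local $L^2$--$L^\infty$ estimate, by even reflection and \cite{FKS}.

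\subsection{Spherical coordinates}

We also write $d\mu$ for $\kappa_sz^{1-2s}dS$ on $\Sp^N_+$, and $H=H^1(\Sp^N_+,d\mu)$. The embedding of $H$ into $L^2(d\mu)$ and the trace map into $L^2(\Sp^{N-1})$ are compact. The group $O(N)$ acts on the variable $x$.

A {\it class} $\cX\subset H$ is of one of the following two types.
\begin{itemize}
\item The functions invariant under a closed subgroup $G$ of $O(N)$. We then put $\Sigma=\Sp^N_+$. The choices $G=\{I\}$ and $G=\{\pm I\}$ give the {\it full} class and the {\it even} class.
\item The functions odd under a reflection $\sigma_\nu$ (an {\it odd} class). We then put $G=\{I,\sigma_\nu\}$ and $\Sigma=\Sp^N_+\cap\{x\cdot\nu>0\}$.
\end{itemize}
For a $G$-invariant function $0\le q\in C(\Sp^{N-1})$, consider the quadratic form
$$Q_q(\phi)=\int_{\Sp^N_+}|\nabla\phi|^2d\mu+\int_{\Sp^{N-1}}q\phi^2,\qquad\phi\in\cX .$$
We write its eigenvalues relative to $L^2(d\mu)$ as $\tau_j(\tau_j-\beta_0)$, where $\beta_0\le\tau_1\le\tau_2\le\cdots$, and call $\tau_j=\tau_j(q,\cX)$ the {\it exponents}. If $\psi_j$ is a corresponding eigenfunction, then $\rho^{-\tau_j}\psi_j$ and $\rho^{\tau_j-\beta_0}\psi_j$, with $\rho=|X|$, solve \eqref{weak} with $f=-|x|^{-2s}q\,u$.

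\begin{lemma}\label{spec}
1- The exponent $\tau_1$ is simple, and one can take $\psi_1>0$ in $\Sigma$. No other eigenfunction has a constant sign in $\Sigma$.

\noindent 2- The exponents are nondecreasing in $q$. If $q'\ge q$ and $\int(q'-q)\psi_1^2>0$, where $\psi_1$ corresponds to $q$, then $\tau_1(q')>\tau_1(q)$.

\noindent 3- For $q=0$, the exponents less than $\beta_2$ are $\beta_0$, for the constants, and $\beta_1$, for the linear functions of $x$. Hence $\tau_2(q,\cX)\ge\beta_2>N$ for every $q$ in the even class and in the odd classes. In an odd class, $\tau_1(q,\cX)>\beta_1$ unless $q\equiv0$.
\end{lemma}

\begin{proof}
Parts 1 and 2 follow from the min-max principle and the strong maximum principle in $\Sigma$. If $q=0$, the even reflection of $\rho^{\tau_j-\beta_0}\psi_j$ is an entire solution of ${\rm div}(|z|^{1-2s}\nabla u)=0$ with polynomial growth. It is therefore a polynomial, even in $z$, by \cite[Lemma 2.7]{CSS}. Its degree is $\tau_j-\beta_0$, and part 3 follows.
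\end{proof}

\section{Self-similar solutions}

Let $\Lambda=\alpha(\alpha-\beta_0)$. The set $\cE$ of {\it profiles} consists of the functions $\omega\in H\cap C(\overline{\Sp^N_+})$ such that
\begin{equation}\label{prof}
\int_{\Sp^N_+}(\nabla\omega\cdot\nabla\phi-\Lambda\omega\phi)\,d\mu+\int_{\Sp^{N-1}}g(\omega)\phi=0\qquad\text{for all }\phi\in H .
\end{equation}
A nonzero difference of two profiles $\omega,\tilde\omega$ is an eigenfunction with eigenvalue $\Lambda$ for the potential $q=\int_0^1g'(t\omega+(1-t)\tilde\omega)\,dt$.

If $\alpha<N$, profiles correspond bijectively to the $T_\lambda$-invariant elements of $\cS$, which we call {\it homogeneous}. To see this, let $v$ be the trace of $\rho^{-\alpha}\omega$. The quotient $(\rho^{-\alpha}\omega-P[v])/P[|x|^{-\alpha}]$ is a function on $\Sp^N_+$ which vanishes on the boundary and solves an elliptic equation without zeroth order term. So it is zero, and $\rho^{-\alpha}\omega=P[v]$.

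We say that a nonradial $v\in\cS$ {\it has axis} $e$ if
\begin{equation}\label{axis}
v\ge v\circ\sigma_\nu\quad\text{in }\{x\cdot\nu>0\},\qquad\text{whenever }\nu\cdot e\ge0 .
\end{equation}
Equality then holds for $\nu\perp e$, so $v$ is $G_e$-invariant. The next lemma is a form of the usual criterion for foliated Schwarz symmetry; see \cite{Br}.

\begin{lemma}\label{brock}
Let $v\in\cS$. If $v-v\circ\sigma_\nu$ has a constant sign in $\{x\cdot\nu>0\}$ for every $\nu$, then $v$ is radial or has a unique axis.
\end{lemma}

\begin{proof}
Put $\xi=\int v(x)\,x\exp(-|x|)\,dx$. Then
$$\xi\cdot\nu=\int_{\{x\cdot\nu>0\}}(v-v\circ\sigma_\nu)\,(x\cdot\nu)\exp(-|x|)\,dx .$$
Thus $v$ is radial if $\xi=0$. Otherwise \eqref{axis} holds exactly for $e=\xi/|\xi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We work in the odd class of $\sigma_e$. The function $\chi=(x\cdot e)z^{2s}$ is positive in $\Sigma$ and has zero trace. It is the first Dirichlet eigenfunction of the class, with eigenvalue $\Lambda_D=(N+1)(1+2s)$. The condition in part 1 reads $\beta_1<\alpha<N+1$, that is, $\beta_1<\Lambda<\Lambda_D$.

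{\it 1- Necessity.} An odd profile $\omega$, positive in $\Sigma$, is the first eigenfunction for $q=|\omega|^{p-1}$. We have $q\not\equiv0$, since otherwise $\omega$ would be a multiple of $x\cdot e$ with zero trace. So $\Lambda>\beta_1$ by Lemma \ref{spec}. The Rayleigh quotient of $\chi$ for $Q_q$ is $\Lambda_D$. But $\chi$ is not an eigenfunction of $Q_q$, because its trace vanishes and its conormal derivative does not. So $\Lambda<\Lambda_D$.

{\it 1- Existence.} Minimise over the odd class the functional
$$F(\phi)=\frac12\int(|\nabla\phi|^2-\Lambda\phi^2)\,d\mu+\frac1{p+1}\int_{\Sp^{N-1}}|\phi|^{p+1}.$$
Suppose that $F(\phi_k)\le C$ and $\|\phi_k\|_{L^2}\to\infty$. A subsequence of $\phi_k/\|\phi_k\|_{L^2}$ then converges to a function with norm $1$, zero trace and Dirichlet integral at most $\Lambda<\Lambda_D$. This is impossible. Hence minimising sequences are bounded in $H$, and a minimiser $\omega$ exists.

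It is nonzero, since $\Lambda>\beta_1$ gives $F(t\,x\cdot e)<0$ for small $t>0$. We may take $\omega\ge0$ in $\Sigma$. As $\rho^{-\alpha}|\omega|$ is a subsolution of \eqref{weak} with $f=0$, $\omega$ is bounded. It is therefore continuous, and it is positive in $\Sigma$.

{\it 1- Uniqueness.} We argue as in \cite{BO}. Two such profiles $\omega,\tilde\omega$ are first eigenfunctions, with the same eigenvalue, for $q=|\omega|^{p-1}$ and $\tilde q=|\tilde\omega|^{p-1}$. Hence $Q_q(\tilde\omega)\ge Q_{\tilde q}(\tilde\omega)$ and $Q_{\tilde q}(\omega)\ge Q_q(\omega)$. Adding gives $\int(q-\tilde q)(\omega^2-\tilde\omega^2)\le0$, so $q=\tilde q$. Simplicity then yields $\omega=\tilde\omega$.

{\it 2-} Let $\beta_0<\alpha<N$ and let $v=|x|^{-\alpha}\omega$ be a homogeneous solution. Let $m$ and $M$ be its minimum and maximum on $\Sp^{N-1}$. Evaluating the equation at the extremal points gives
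$$\cC(\alpha)M+g(M)\le0\le\cC(\alpha)m+g(m).$$
Therefore $m>0$ implies $m=M=c_p$, and the radial solutions are $0$ and $\pm U$.

Suppose that $v$ is not radial. Since $\alpha<\beta_2$, each $\omega-\omega\circ\sigma_\nu$ is zero or a first eigenfunction of an odd class. By Lemma \ref{brock}, $v$ has an axis $e$. The potential associated with $\omega-\omega\circ\sigma_e$ is not zero, so $\alpha>\beta_1$ and \eqref{D} holds.

We show that $v$ is odd, by a sweeping argument. (A related symmetry result, for ground states on the sphere, is in \cite{CGGM}.) Let $\tilde v(x)=-v(-x)$ and suppose that $v\not\equiv\tilde v$. The profile of $v-\tilde v$ is an eigenfunction of the even class with exponent $\alpha<\beta_2$, so it has a constant sign. Changing $v$ into $-v$ if necessary, we get $v>\tilde v$ by (F3).

The set of $R\in SO(N)$ such that $v>\tilde v\circ R$ is open, by homogeneity. It is also closed, by (F3), because $v$ and $\tilde v\circ R$ have different means on $\Sp^{N-1}$. So it is all of $SO(N)$. This gives $m>\max_{\Sp^{N-1}}\tilde v=-m$. Hence $m>0$ and $v=U$, a contradiction.

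Thus $v$ is odd and $G_e$-invariant. Since $-\sigma_e\in G_e$, we have $v\circ\sigma_e=-v$. By \eqref{axis}, $v\ge0$ in $\{x\cdot e>0\}$, and so $\omega=\omega_e$. Conversely, under \eqref{D} the profiles $\omega_e$ exist by part 1.
\end{proof}

By uniqueness, $D_e$ is $G_e$-invariant and $D_{-e}=-D_e$. Its axis is $e$.

\section{A priori estimates}

\subsection{The upper bound}

\begin{prop}\label{KO}
Let $v\in\cS$. Then $P[v](X)=o(|X|^{-N})$ as $X\to0$. If $\alpha<N$, then $|v|\le c_p|x|^{-\alpha}$ in $\R^N\setminus\{0\}$. In particular $\cS=\{0\}$ when $p\ge p_0$.
\end{prop}

\begin{proof}
Apply (F2) to $|v|$ in $B_{|x|/2}(x)$. After scaling, this gives
\begin{equation}\label{mean}
|v(x)|\le CJ_v(|x|).
\end{equation}
Together with \eqref{ext}, this proves the first assertion.

Let $\alpha<N$. Take $0\le\zeta\in C_c^\infty(\R^N\setminus\{0\})$ equal to $1$ on $B_2\setminus B_1$. Testing Kato's inequality with $\zeta(\cdot/r)$ gives $\int_{B_{2r}\setminus B_r}|v|^p\le Cr^{-2s}\|v\|_{L^1_s}$ for $r\le1$. By H\"older's inequality and summation over dyadic annuli,
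$$\int_{B_r}|v|\le Cr^{N-\gamma},\qquad\text{where }\gamma=\frac{N+2s}p<N .$$
Hence $|v|\le C|x|^{-\gamma}$ near $0$, by \eqref{mean}.

For $M>c_p$, $\ve>0$ and $0<\gamma'<N$, let $S=M|x|^{-\alpha}+\ve|x|^{-\gamma'}$. By convexity,
$$\Ds S+S^p\ge\ve\big(\cC(\gamma')+pM^{p-1}\big)|x|^{-\gamma'-2s}.$$
First take $\gamma'\in(\gamma,N)$, and $M$ so large that the right-hand side is positive. Then (F3) gives $|v|\le S$. Letting $\ve\to0$, we get $|v|\le M|x|^{-\alpha}$ for this $M$.

Now take any $M>c_p$. Since $\cC(\alpha)+pM^{p-1}>0$, the right-hand side is positive for $\gamma'>\alpha$ close to $\alpha$. By the bound just obtained, (F3) applies again and gives $|v|\le S$. Let $\ve\to0$ and $M\to c_p$.
\end{proof}

Consequently, if $\alpha<N$, the set $\cS$ is compact for locally uniform convergence in $\R^N\setminus\{0\}$. This convergence also holds in $L^1_s$, and the liftings converge locally uniformly away from $0$. If $\alpha\ge N$, then $T_\lambda v\to0$ locally uniformly as $\lambda\to0$, for every $v\in\cS$.

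\subsection{Change of domain}

\begin{lemma}\label{transfer}
Let $v$ be a solution in a punctured neighbourhood of $0$, and let $\Omega\ni0$ be a bounded $C^2$ domain or $\R^N$. There is a unique $\tilde v\in\cS(\Omega)$ such that $v-\tilde v$ is bounded near $0$. If $v_1,v_2\in\cS(\Omega)$ and $v_1-v_2$ is bounded above near $0$, then $v_1\le v_2$.
\end{lemma}

\begin{proof}
The last assertion, and hence uniqueness, follow from (F3).

Let $\eta$ be a smooth cut-off function with small support, equal to $1$ near $0$. Put $v_0=\eta v$ and $f=-\Ds v_0-g(v_0)$ in $\R^N\setminus\{0\}$. Near $0$ we have $f=\Ds((1-\eta)v)$. With (F1), this shows that $|f|\le C(1+|x|)^{-N-2s}$. The Green potential $\bar h$ of $|f|$ in $\Omega$ is therefore bounded and continuous, and it vanishes outside $\Omega$ and at infinity.

In $O_j=\Omega\cap\{1/j<|x|<j\}$, solve
$$\Ds h_j+g(v_0+h_j)-g(v_0)=f,\qquad h_j=0\ \text{ outside }O_j ,$$
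by minimising the associated convex functional. The nonlinear term has the sign of $h_j$, so $|h_j|\le\bar h$. By (F1), a subsequence converges to some $h$ with $|h|\le\bar h$. Then $\tilde v=v_0+h$ belongs to $\cS(\Omega)$.
\end{proof}

\section{Singularities of solutions}

In view of Proposition \ref{KO}, we assume $p<p_0$ until the final proof.

\subsection{Energy method and limit set}

The following lemma is essentially \cite[Theorem 5.1]{CV}. We include a short proof.

\begin{lemma}\label{energy}
Let $\alpha<N$ and $v\in\cS$. The limit points of $T_\lambda v$ as $\lambda\to0$ form a nonempty connected set of homogeneous solutions.
\end{lemma}

\begin{proof}
The function $Y(t,\theta)=\exp(\alpha t)\,P[v](\exp(t)\theta)$ is bounded on $\R\times\Sp^N_+$. With $\Theta=\beta_0-2\alpha<0$, it satisfies
$$\iint(Y_t\varphi_t-\Theta Y_t\varphi+\nabla_\theta Y\cdot\nabla_\theta\varphi-\Lambda Y\varphi)\,d\mu\,dt+\iint_{\R\times\Sp^{N-1}}g(Y)\varphi=0 .$$
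By Caccioppoli's inequality, $Y$ is bounded in $H^1((t,t+1)\times\Sp^N_+)$ uniformly in $t$. The difference quotients of $Y$ in $t$ solve linear problems with bounded coefficients, so $Y_t\in H^1_{loc}$. We may thus take $\varphi=\eta(t)Y_t$. This shows that
$$E(t)=\frac12\int(|\nabla_\theta Y|^2-\Lambda Y^2-Y_t^2)\,d\mu+\frac1{p+1}\int_{\Sp^{N-1}}|Y|^{p+1}$$
satisfies $E'=\Theta\int Y_t^2\,d\mu$.

The function $E$ is monotone and its averages over unit intervals are bounded, so it is bounded. Hence $\iint Y_t^2\,d\mu\,dt<\infty$, and every limit of translates $Y(\cdot+t_k)$ with $t_k\to-\infty$ is independent of $t$. The limit set is nonempty and connected because $\cS$ is compact.
\end{proof}

\subsection{The difference of two solutions}

Let $v_1,v_2\in\cS$ and put
$$w=v_1-v_2,\qquad u=P[w],\qquad V=\int_0^1g'(v_2+tw)\,dt\ge0 .$$
Then $\Ds w+Vw=0$ in $\R^N\setminus\{0\}$. The function $r^{2s}V(rx)$ is the potential associated with $T_rv_1$ and $T_rv_2$. So, by Section 4 and Lemma \ref{energy}, every sequence $r_k\to0$ has a subsequence along which
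$$r_k^{2s}V(r_kx)\to|x|^{-2s}q(x/|x|)\qquad\text{locally uniformly in }\R^N\setminus\{0\},$$
with $0\le q\in C(\Sp^{N-1})$. Let $\cQ$ be the set of all such $q$.

\begin{lemma}\label{key}
Suppose that $w$ has the symmetry of a class $\cX$ and that $V$ is invariant under the corresponding group. Suppose also that $|u|\le C|X|^{-\gamma}$ near $0$ for some $\gamma>0$. (This always holds with $\gamma=N$.)

\noindent 1- If $\cQ=\{q\}$, $0<\gamma'<\gamma$, and no $\tau_j(q,\cX)$ lies in $[\gamma',\gamma]$, then $|u|\le C|X|^{-\gamma'}$ near $0$.

\noindent 2- If $\inf_{q\in\cQ}\tau_2(q,\cX)>\gamma$, then $u$ does not change sign in the cone over $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the cone over $\Sigma$, and put
$$m_\pm(r)=\sup_{\theta\in\Sigma}u^\pm(r\theta),\qquad m=\max\{m_+,m_-\},\qquad n=\min\{m_+,m_-\}.$$
Since $V\ge0$, the functions $u^\pm\mathbf 1_\Gamma$ are continuous subsolutions of \eqref{weak} with $f=0$. They tend to $0$ at infinity. Comparing them with multiples of the solution $|X|^{-\beta_0}$ in $\{|X|>r\}$, we find that
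\begin{equation}\label{mono}
r^{\beta_0}m_\pm(r),\quad r^{\beta_0}m(r),\quad r^{\beta_0}n(r)\qquad\text{are nonincreasing.}
\end{equation}

Suppose that $r_k\to0$ and that $Z_k=u(r_k\cdot)/m(r_k)$ is locally bounded away from $0$, uniformly in $k$. A subsequence then converges locally uniformly, and weakly in $H^1_{loc}$, to a solution $Z$ of \eqref{weak} with $f=-|x|^{-2s}qZ$, for some $q\in\cQ$. We have $\max_{|X|=1}|Z|=1$, and $Z\to0$ at infinity by \eqref{mono}. The coefficients of $Z$ in the eigenbasis of $\cX$ solve Euler equations, whose solutions are combinations of $\rho^{-\tau_j}$ and $\rho^{\tau_j-\beta_0}$. Hence
\begin{equation}\label{coef}
\int_{\Sp^N_+}Z(\rho\theta)\psi_j(\theta)\,d\mu=A_j\rho^{-\tau_j},\qquad\text{and the $A_j$ are not all zero.}
\end{equation}

{\it 1-} Choose $\gamma''>\gamma$ so that $[\gamma',\gamma'']$ contains no exponent. Suppose that $r^{\gamma'}m(r)$ is unbounded on $(0,1]$. Let $r_k$ be a maximum point on $(0,1]$ of
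$$\frac{m(r)}{r^{-\gamma'}+k^{-1}r^{-\gamma''}} .$$
It exists because this quotient tends to $0$ as $r\to0$. The maxima tend to infinity, so $r_k\to0$. By maximality, $|Z_k|\le\max\{\rho^{-\gamma'},\rho^{-\gamma''}\}$ for $\rho\le1/r_k$, and $Z$ satisfies the same bound. In \eqref{coef}, letting $\rho\to0$ gives $A_j=0$ if $\tau_j>\gamma''$. Letting $\rho\to\infty$ gives $A_j=0$ if $\tau_j<\gamma'$. This is a contradiction.

{\it 2-} Suppose that $u$ changes sign in $\Gamma$. By \eqref{mono}, $n(r)>0$ for all small $r$. Choose $\gamma''>\gamma$ and $\kappa\in(0,1)$ such that $\gamma''/(1-\kappa)<\inf_{\cQ}\tau_2$. The function $r^{\gamma''}m(r)^{1-\kappa}n(r)^\kappa$ tends to $0$ as $r\to0$. Let $r_k$ be a maximum point of it on $(0,1/k]$. As $m$ and $n$ are nonincreasing, we get for $\rho\le1$
\begin{equation}\label{doub}
m(\rho r_k)\le\rho^{-\gamma''/(1-\kappa)}m(r_k),\qquad n(\rho r_k)\le\rho^{-\gamma''/\kappa}n(r_k).
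\end{equation}
The first inequality and \eqref{coef} give $Z=A_1\rho^{-\tau_1}\psi_1$. Changing $u$ into $-u$ if necessary, we may assume $Z>0$ in $\Gamma$.

It follows that $m_-(\rho r_k)/m_+(\rho r_k)\to0$ uniformly for $\frac12\le\rho\le2$. So $n=m_-$ on $[r_k/2,2r_k]$ for large $k$. Consider the subsolutions
$$\tilde Z_k=\mathbf 1_\Gamma\,u^-(r_k\cdot)/n(r_k)\qquad\text{in }\{\tfrac12<|X|<2\}.$$
They are uniformly bounded, by \eqref{mono} and the second inequality in \eqref{doub}. At each point they vanish for large $k$, because $Z>0$ in $\Gamma$. Thus $\tilde Z_k\to0$ in $L^2(d\mu)$. By the $L^2$--$L^\infty$ estimate, $\tilde Z_k\to0$ uniformly on $\{|X|=1\}$. This contradicts $\max_{|X|=1}\tilde Z_k=1$.
\end{proof}

\subsection{Symmetry and uniqueness of the limit}

\begin{prop}\label{sym}
Every $v\in\cS$ is radial or has an axis, and it is radial if \eqref{D} fails. As $\lambda\to0$, $T_\lambda v$ converges to $0$, to $\pm U$, or to $D_e$, where $e$ is the axis of $v$. If the limit is $\pm U$, then $v=\pm U$.
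\end{prop}

\begin{proof}
Apply Lemma \ref{key}-2 to $v$ and $v\circ\sigma_\nu$, in the odd class of $\sigma_\nu$ and with $\gamma=N<\beta_2$. By Lemma \ref{brock}, $v$ is radial or has an axis $e$.

If $\alpha\ge N$, we already know that $T_\lambda v\to0$. Let $\alpha<N$. Radial symmetry and the inequalities \eqref{axis} pass to the limit. So by Theorem \ref{A}, the limit set in Lemma \ref{energy} is contained in $\{0,\pm U,D_e\}$, where $D_e$ is possible only if \eqref{D} holds and $v$ has axis $e$. Being connected, it is a single point.

Suppose the limit is $U$. For $0<t<1$, the function $tU$ is a subsolution which is smaller than $v$ near $0$. So $tU\le v\le U$ by (F3) and Proposition \ref{KO}, and $v=U$. The case of $-U$ is symmetric.

Finally, suppose that $v$ has axis $e$. Let $w=v-v\circ\sigma_e$, $u=P[w]$, and
$$y(r)=\int_{\Sp^N_+}u(r\theta)\,(\theta\cdot e)\,d\mu>0,$$
where $e$ is identified with $(e,0)$. From \eqref{weak},
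$$r^2y''+\beta_1ry'-\beta_1y=r^{2s}\int_{\Sp^{N-1}}(Vw)(r\theta)\,(\theta\cdot e)\ge0 .$$
The function $r^{-\beta_1}$ solves the homogeneous equation, and $y\to0$ at infinity. By the maximum principle, $r^{\beta_1}y$ is nonincreasing. Hence $y\ge cr^{-\beta_1}$ near $0$, with $c>0$.

Since $u=o(|X|^{-N})$, this forces $\beta_1<N$. If $\alpha\le\beta_1$, the limit of $T_\lambda v$ is radial by Theorem \ref{A}. Then $y=o(r^{-\alpha})$, a contradiction. Hence \eqref{D} holds.
\end{proof}

\subsection{Weak singularities}

Put $\beta=\beta_1$ if \eqref{D} holds, and $\beta=\beta_0$ otherwise. Then $\beta<\min\{N,\alpha\}$. Fix $\delta$ such that
$$0<2\delta<\min\{1,\ \beta_0,\ 2s-(p-1)\beta\}.$$
Consider measurable functions $f$ supported in $\overline B_1$ which satisfy
\begin{equation}\label{fb}
|f^{\ev}|\le A|x|^{-N+\delta},\qquad|f^{\od}|\le A|x|^{-N-1+\delta},\qquad f^{\od}=0\ \text{ if \eqref{D} fails.}
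\end{equation}
For such $f$ define
$$If(x)=\int\Phi(x-y)f^{\ev}(y)\,dy+\frac12\int\big(\Phi(x-y)-\Phi(x+y)\big)f^{\od}(y)\,dy .$$
If we replace $f^{\ev}$ and $f^{\od}$ by their majorants in \eqref{fb}, both integrals converge absolutely over $\R^N$ for $x\ne0$. By scaling,
\begin{equation}\label{If}
|(If)^{\ev}|\le CA|x|^{-\beta_0+\delta},\qquad|(If)^{\od}|\le CA|x|^{-\beta_1+\delta}.
\end{equation}
Truncating $f$ to $\{|y|>\ve\}$ and using dominated convergence in $L^1_s$, we see that $\Ds If=\mathrm{p.v.}\,f$. If $f$ is integrable, then $If=\Phi*f$.

\begin{prop}\label{weakprop}
The elements $v\in\cS$ such that $T_\lambda v\to0$ as $\lambda\to0$ are exactly the functions $v_{a,b}$ of Theorem \ref{B}-1. Moreover,
\begin{equation}\label{lip}
0\le v_{a,b}-v_{\tilde a,b}\le(a-\tilde a)\Phi\qquad\text{if }a\ge\tilde a ,
\end{equation}
\begin{equation}\label{scal}
T_\lambda v_{a,b}=v_{\lambda^{\alpha-\beta_0}a,\ \lambda^{\alpha-\beta_1}b}.
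\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: expansion.} Let $T_\lambda v\to0$. In Steps 1 and 2 we have $\cQ=\{0\}$ whenever Lemma \ref{key} is used.

Apply Lemma \ref{key}-1 to $v$ and $0$, with $\gamma=N$. Use the full class if \eqref{D} holds, and the even class otherwise, $v$ being then radial. There is no exponent in $(\beta,N]$, so $v=O(|x|^{-\beta-\ve})$ for all $\ve>0$. The same lemma, applied to $v$ and $-v(-\cdot)$ in the even class, gives $v^{\ev}=O(|x|^{-\beta_0-\ve})$. Now
\begin{equation}\label{gev}
|g(v)^{\ev}(x)|\le p\max\{|v(x)|,|v(-x)|\}^{p-1}\,|v^{\ev}(x)| .
\end{equation}
Taking $\ve$ small, we conclude that $f=\mathbf 1_{B_1}g(v)$ satisfies \eqref{fb}.

The function $h=v+If$ is $s$-harmonic in $B_1\setminus\{0\}$, and it is $O(|x|^{-\beta-\ve})$. In $B_1$, the distribution $\Ds h$ is therefore a finite combination of derivatives of $\delta_0$. For $\varphi\in C_c^\infty(B_1)$ and $r\to0$,
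$$|\langle\Ds h,\varphi(\cdot/r)\rangle|\le Cr^{\beta_0}J_h(r)\le Cr^{\beta_0-\beta-\ve}.$$
So only derivatives of order at most $\beta-\beta_0$ occur. That is, $\Ds h=a\delta_0-b\cdot\nabla\delta_0$ in $B_1$, with $(a,b)$ admissible. By (F1),
\begin{equation}\label{rep}
v=a\Phi-b\cdot\nabla\Phi-I(\mathbf 1_{B_1}g(v))+O(1)\qquad\text{near }0 .
\end{equation}
This gives \eqref{W} and the equation in Theorem \ref{B}-1.

Conversely, let $v\in\cS$ satisfy \eqref{W} for an admissible pair. Recalling that $v$ is radial when \eqref{D} fails, we get $v=O(|x|^{-\beta})$. Hence $T_\lambda v\to0$.

{\it Step 2: uniqueness.} Let $v$ and $\tilde v$ correspond to $(a,b)$ and $(\tilde a,b)$, and put $w=v-\tilde v$. We claim that
$$w=(a-\tilde a+o(1))\Phi\qquad\text{as }x\to0 .$$
This is clear if \eqref{D} fails, since $w$ is then even. If \eqref{D} holds, then $w=O(|x|^{-\beta_1+\delta})$ by \eqref{W}. There is no exponent in $(\beta_0,\beta_1)$, so Lemma \ref{key}-1 in the full class gives $w=O(|x|^{-\beta_0-\ve})$. Hence $g(v)-g(\tilde v)=O(|x|^{-N+\delta})$. Subtracting the two formulas \eqref{rep} proves the claim.

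Now let $a\ge\tilde a$. Applying (F3) to $-w$ and to $w-(a-\tilde a)\Phi$ gives \eqref{lip}, and in particular uniqueness. By uniqueness, $v_{0,0}=0$ and $v_{a,0}$ is radial. By \eqref{lip}, $v_{a,0}$ has the sign of $a$.

{\it Step 3: existence.} For $\eta>0$, let $K$ be the set of $h\in C(\overline B_1\setminus\{0\})$ such that
$$|h^{\ev}|\le\eta|x|^{-\beta_0},\qquad|h^{\od}|\le\eta|x|^{-\beta_1},\qquad h^{\od}=0\ \text{ if \eqref{D} fails.}$$
It is closed and convex for locally uniform convergence. If $h\in K$, then \eqref{gev} shows that $\mathbf 1_{B_1}g(h)$ satisfies \eqref{fb} with $A=C\eta^p$. Define
$$\mathcal Th=a\Phi-b\cdot\nabla\Phi-I(\mathbf 1_{B_1}g(h)).$$
By \eqref{If}, $\mathcal T$ maps $K$ into itself if $\eta$ is small and $|a|+|b|\le c\eta$. It is continuous by dominated convergence, and its image is relatively compact by (F1). The Schauder--Tychonoff theorem gives a fixed point.

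Extended to $\R^N$ by the formula for $\mathcal Th$, this fixed point solves \eqref{E} in $B_1\setminus\{0\}$ and satisfies \eqref{W}. Lemma \ref{transfer} modifies it by a function bounded near $0$ and yields $v_{a,b}\in\cS$, for all small admissible pairs.

Finally, $T_\lambda$ transforms the coefficients in \eqref{W} as in \eqref{scal}. Since $\alpha>\beta$, every admissible pair is obtained from a small one in this way.
\end{proof}

\subsection{Strong dipole singularities}

In this subsection $\beta_1<\alpha<N$. Fix $e\in\Sp^{N-1}$ and a unit vector $x_0\perp e$, and let
$$\cS_e=\{v\in\cS:\ T_\lambda v\to D_e\text{ as }\lambda\to0\}.$$

\begin{prop}\label{order}
Two distinct elements of $\cS_e$ are strictly ordered in $\R^N\setminus\{0\}$. There is $\delta>0$ such that $v-D_e=O(|x|^{-\alpha+\delta})$ near $0$ for every $v\in\cS_e$.
\end{prop}

\begin{proof}
By Proposition \ref{sym}, the elements of $\cS_e$ are $G_e$-invariant. We apply Lemma \ref{key} to two of them, in the class $\cX$ of $G_e$-invariant functions. Here $\gamma=\alpha$ and $\cQ=\{q\}$, with $q=p|\omega_e|^{p-1}$. It suffices to prove that
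\begin{equation}\label{gap}
\tau_1(q,\cX)<\alpha<\tau_2(q,\cX).
\end{equation}
Indeed, part 2 of that lemma and (F3) then give the ordering, and part 1 gives the rate.

Split $\cX$ into the functions which are even under $\sigma_e$ and those which are odd. This splitting is orthogonal in $L^2(d\mu)$ and for $Q_q$. The first part lies in the even class, so it has at most one exponent less than $\beta_2$. The second part lies in the odd class of $\sigma_e$. In that class, $\omega_e$ is the first eigenfunction for the potential $q/p$, with exponent $\alpha$. By Lemma \ref{spec}-2, all exponents of that class for $q$ are larger than $\alpha$. Hence $\tau_2(q,\cX)>\alpha$.

For $e'\ne e$, the function $\omega_{e'}-\omega_e$ has mean zero. It is an eigenfunction with exponent $\alpha$, for a potential which tends uniformly to $q$ as $e'\to e$. Normalise it in $L^2(d\mu)$ and let $e'\to e$ along a subsequence. We obtain an eigenfunction for $q$ in the full class, with exponent $\alpha$ and mean zero. So the first exponent of the full class is less than $\alpha$. Its eigenfunction is simple and positive, hence $G_e$-invariant. This proves \eqref{gap}.
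\end{proof}

\begin{prop}\label{strong}
There is a unique $W_e\in\cS_e$ with $W_e(x_0)=c_p/2$. The functions $T_\lambda W_e$ increase from $D_e$ to $U$, and
$$\cS_e=\{D_e\}\cup\{T_\lambda W_e:\lambda>0\}\cup\{-T_\lambda W_{-e}:\lambda>0\}.$$
\end{prop}

\begin{proof}
{\it Step 1: $v_{0,te}\to D_e$ as $t\to\infty$.} By uniqueness, $v_{0,te}$ is odd under $\sigma_e$. For $t'>t\ge0$, Lemma \ref{key}-2 shows that $v_{0,t'e}-v_{0,te}$ has a constant sign in $\{x\cdot e>0\}$. By \eqref{W} it is nonnegative there. So $v_{0,te}$ converges in the compact set $\cS$. The limit is nonzero, odd under $\sigma_e$, and nonnegative in $\{x\cdot e>0\}$. It is homogeneous by \eqref{scal}. By Theorem \ref{A} it is $D_e$.

{\it Step 2: for fixed $t$, $v_{a,te}\to U$ as $a\to\infty$.} By \eqref{lip}, $v_{a,te}$ increases to some $v\in\cS$. Since $v\ge v_{0,te}$, the limit of $T_\lambda v$ as $\lambda\to0$ is nonnegative. It is thus $0$ or $U$. In the first case $v=v_{a',b'}$ for some $(a',b')$. Taking even parts in $v\ge v_{a,te}$ then gives $a'\ge a$ for all $a$, which is impossible. So $v=U$ by Proposition \ref{sym}.

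{\it Step 3: construction of $W_e$.} The map $a\mapsto v_{a,te}(x_0)$ is continuous by \eqref{lip}. It vanishes at $a=0$ and tends to $c_p$ as $a\to\infty$. Choose $a(t)>0$ at which it equals $c_p/2$, and let $W_e\in\cS$ be a limit point of $v_{a(t),te}$ as $t\to\infty$.

Then $W_e(x_0)=c_p/2$, and $W_e\ge D_e$ by \eqref{lip} and Step 1. The only homogeneous solutions above $D_e$ are $D_e$ and $U$. Since $W_e\ne U$, Proposition \ref{sym} gives $W_e\in\cS_e$. By Proposition \ref{order}, the map $v\mapsto v(x_0)$ is injective on $\cS_e$. So $W_e$ is unique, and $W_e>D_e$.

{\it Step 4: conclusion.} The functions $T_\lambda W_e$ belong to $\cS_e$. They are distinct: if $T_\lambda W_e=W_e$ for some $\lambda<1$, iteration gives $W_e=D_e$. Hence $\lambda\mapsto T_\lambda W_e(x_0)$ is injective. It is also continuous and positive, and it tends to $0$ as $\lambda\to0$. So it is increasing, and by Proposition \ref{order} so is $\lambda\mapsto T_\lambda W_e$. The limit as $\lambda\to\infty$ is homogeneous and larger than $D_e$, so it is $U$.

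Let $v\in\cS_e$ with $v>D_e$. Then $0<v(x_0)<c_p$, by Proposition \ref{KO} and (F3). So $v(x_0)=T_\lambda W_e(x_0)$ for some $\lambda$, and $v=T_\lambda W_e$. If $v<D_e$, apply this to $-v\in\cS_{-e}$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{B}]
If $p\ge p_0$, use Proposition \ref{KO}. If $p<p_0$, Proposition \ref{sym} divides $\cS$ according to the limit of $T_\lambda v$ as $\lambda\to0$. The limit $0$ gives family 1, by Proposition \ref{weakprop}. The limits $\pm U$ give family 2. The limits $D_e$ give family 3, by Propositions \ref{order} and \ref{strong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Part 1 follows from Lemma \ref{transfer} with $\Omega=\R^N$, and from Theorem \ref{B}. The same lemma, applied in $\Omega$ to the elements of $\cS$, provides the inverse of $\mathcal M:\cS(\Omega)\to\cS$. Its last assertion shows that $\mathcal M$ and its inverse preserve the order.

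Since $\mathcal M[0]=0$, the function $v\in\cS(\Omega)$ has a constant sign if and only if $\mathcal M[v]$ does. If \eqref{D} fails, every element of $\cS$ has a constant sign. If \eqref{D} holds, $v_{0,e}$ changes sign.
\end{proof}

\subsection*{Open problems}

\noindent{\bf Problem 1.} The lifted boundary problem also makes sense for traces which are not integrable near $0$, although these do not solve \eqref{E}. For $p\le p_F$ it has such solutions, for instance $\rho^{-\alpha}\omega_e$ when $\max\{N,\beta_1\}<\alpha<N+1$. Is their blow-up limit always unique? The spectral gap used in Lemma \ref{key} is lost once $\alpha\ge\beta_2$.

\medskip\noindent{\bf Problem 2.} Our arguments rely on $V\ge0$ and say nothing about the Lane--Emden equation $\Ds v=|v|^{p-1}v$. Can its sign-changing singularities be classified when $p<p_0$?

\end{document}
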